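\documentclass[11pt]{article}
\usepackage[margin=1.3in]{geometry}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\arccot}{arccot}
\DeclareMathOperator{\tr}{tr}
\newcommand{\R}{\mathbb R}
\newcommand{\Sym}{\mathrm{Sym}(n)}

\begin{document}

\title{A short proof of the existence of entire solutions to the Lagrangian mean curvature equations in supercritical phase}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Liu, Wang and Bao on entire solutions of the supercritical Lagrangian mean curvature equation with a prescribed quadratic asymptote. One explicit function provides both barriers, and comparing the solution with its own translates bounds the Hessian. The only elliptic theory needed is the maximum principle and the Evans--Krylov and Schauder theories for uniformly elliptic equations. The proof applies to every asymptotic matrix with the correct phase, so it also removes the two extra hypotheses on this matrix in the original theorem.
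\\[2mm]
{\textbf{MSC~(2020):}} 35A01;~35J60;~35B40.
\end{abstract}

\section{Introduction}

This paper concerns solutions, defined on all of $\R^n$, of the Lagrangian mean curvature equation
\begin{equation}\label{equ-LMC}
F(D^2u):=\sum_{i=1}^n\arctan\lambda_i(D^2u)=g,
\end{equation}
where $\lambda_1,\dots,\lambda_n$ are the eigenvalues of a matrix in the space $\Sym$ of real symmetric $n\times n$ matrices. The function $g$ is the \textit{phase} of the Lagrangian graph $(x,Du(x))$, and it is called \textit{supercritical} if $|g|>\frac{(n-2)\pi}{2}$. A constant phase gives the special Lagrangian equation of Harvey--Lawson \cite{HL}.

Entire and exterior solutions asymptotic to a given quadratic polynomial were constructed for the Monge--Amp\`ere equation by Caffarelli--Li \cite{CL} and Bao--Li--Zhang \cite{BLZ}. For Hessian equations, Bao--Li--Li \cite{BLL} introduced barriers that depend only on $x^TAx$, where $A$ is the Hessian of the polynomial, and Li \cite{Li} treated the exterior problem for the special Lagrangian equation. With barriers of this form, Liu--Wang--Bao \cite{LWB} found entire solutions of \eqref{equ-LMC} when $A$ is positive or negative definite and
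\begin{equation}\label{equ-MA}
M(A):=\min_{j,k}\frac{1+\lambda_j^2(A)}{2\lambda_k(A)}\sum_{i=1}^n\frac{\lambda_i(A)}{1+\lambda_i^2(A)}>1.
\end{equation}
More recently, Lei--Li \cite{LL} solved the exterior problem with constant phase without such restrictions on $A$, and Liao--Bao \cite{LB} solved it for Hessian quotient equations with a variable right-hand side.

Our first result contains \cite[Theorem 1.1]{LWB}. We write $\varphi=O_m(\omega)$ if $|D^k\varphi(x)|=O(|x|^{-k}\omega(x))$ as $|x|\to\infty$ for $0\le k\le m$.

\begin{theorem}\label{thm-main}
Let $n\ge3$, $m\ge2$, $\beta>2$, and suppose that $g\in C^m(\R^n)$ satisfies
\begin{equation}\label{equ-g}
\frac{(n-2)\pi}{2}<|g|<\frac{n\pi}{2}\ \text{ in }\R^n,\quad |g(\infty)|>\frac{(n-2)\pi}{2},\quad g=g(\infty)+O_m(|x|^{-\beta}).
\end{equation}
Let $A\in\Sym$ satisfy $F(A)=g(\infty)$, and let $b\in\R^n$, $c\in\R$. Then \eqref{equ-LMC} has exactly one classical solution $u$ in $\R^n$ such that
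\begin{equation}\label{equ-asym}
u(x)-\left(\frac12x^TAx+b\cdot x+c\right)=
\begin{cases}
O_{m+1}(|x|^{2-\min\{\beta,n\}}),&\text{if }\beta\ne n,\\
O_{m+1}(|x|^{2-n}\ln|x|),&\text{if }\beta=n.
\end{cases}
\end{equation}
This solution belongs to $C^{m+1,\alpha}_{loc}(\R^n)$ for every $0<\alpha<1$.
\end{theorem}

The proof has three parts. First, we write the equation in concave form and give a closed formula for a strict subsolution in $\R^n$. Its reflection about the quadratic polynomial is a supersolution. Second, we solve a uniformly elliptic truncation of the equation. A convex combination of the subsolution and two translates of the solution is again a subsolution. This bounds the Hessian and shows that the truncation has no effect. Third, we read off \eqref{equ-asym} from a Newtonian potential.

In \cite{LWB}, the two barriers come from two implicitly defined ordinary differential equations and separate eigenvalue inequalities. The proof there then invokes the solvability of the Dirichlet problem for \eqref{equ-LMC} \cite{Bh,Lu}, the interior gradient and Hessian estimates for \eqref{equ-LMC} (see \cite{BMS}), and the asymptotic theorem of Jia \cite{Jia}. We use none of these. We also need no gluing of barriers, which the constructions in \cite{LL,LB} require, and no boundary $C^2$ estimates on expanding domains as in \cite{LX,LB}.

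Several of our ingredients are known. Measuring distance with the linearized operator at $A$ is an idea of Bao and Jiang, as reported in \cite{LL,LB}, where it is also used. The closest construction to ours is that of Lei--Li \cite{LL}, who glue a convex cone to a decaying power; our barrier makes a similar transition in one formula. The concavity of the cotangent form of the operator goes back to Takahashi \cite{Ta} and Chen \cite{Ch} (see also \cite[Section 2]{CLT}), following Yuan \cite{Yu} and Collins--Picard--Wu \cite{CPW}. We include a proof. Extending a concave operator by its tangent planes is a standard device. So is averaging translates of a solution (see Bedford--Taylor \cite{BT} and Caffarelli--Cabr\'e \cite{CC}), and so is absorbing errors with a strict subsolution (see Guan \cite{Gu}). Improving the decay by linearization follows \cite{CL,BLZ}.

\begin{remark}
In Theorem \ref{thm-main}, the matrix $A$ need not be definite and need not satisfy \eqref{equ-MA}. Existence without \eqref{equ-MA} was left open in \cite{LWB}.
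\end{remark}

Our second result shows that $\beta>2$ is needed for every $A$. In \cite{LWB} this was proved for multiples of the identity.

\begin{theorem}\label{thm-sharp}
Let $n\ge3$, $0<\beta\le2$, and let $A\in\Sym$ satisfy $|F(A)|>\frac{(n-2)\pi}{2}$. There is a smooth $g$ with $g(\infty)=F(A)$, satisfying \eqref{equ-g} for all $m$, such that $u-\frac12x^TAx$ is unbounded for every classical solution $u$ of \eqref{equ-LMC} in $\R^n$.
\end{theorem}

Section \ref{sec-sub} gives the subsolution and Section \ref{sec-sol} the entire solution. Theorems \ref{thm-main} and \ref{thm-sharp} are proved in Sections \ref{sec-main} and \ref{sec-sharp}.

\section{Construction of subsolution}\label{sec-sub}

The continuous function $g$ has constant sign. Replacing $u$ by $-u$ if necessary and subtracting an affine function, we assume that $g>\frac{(n-2)\pi}{2}$, $b=0$ and $c=0$. Write $X\cdot Y:=\tr(XY)$ for symmetric matrices. The function $F(P)=\tr\arctan P$ is smooth on $\Sym$, with $DF(P)=(I+P^2)^{-1}>0$. With $\arccot$ taking values in $(0,\pi)$, set
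\[
\Gamma:=\Big\{P\in\Sym\ \Big|\ \sum_{i=1}^n\arccot\lambda_i(P)<\pi\Big\},\qquad
G(P):=\cot\Big(\sum_{i=1}^n\arccot\lambda_i(P)\Big).
\]
Thus $\Gamma=\{F>\frac{(n-2)\pi}{2}\}$ and $G=\cot(\frac{n\pi}{2}-F)$ on $\Gamma$. For $w:=u-\frac12x^TAx$, equation \eqref{equ-LMC} is equivalent to
\begin{equation}\label{equ-w}
A+D^2w\in\Gamma,\qquad G(A+D^2w)-G(A)=f:=\cot\Big(\frac{n\pi}{2}-g\Big)-G(A).
\end{equation}
Since $g(\infty)=F(A)<\frac{n\pi}{2}$, the values of $\frac{n\pi}{2}-g$ lie in a compact subset of $(0,\pi)$. Hence
\begin{equation}\label{equ-f}
f\in C^m(\R^n)\quad\text{and}\quad f=O_m(|x|^{-\beta}).
\end{equation}
Finally, let
\[
T:=DG(A)>0\quad\text{and}\quad\rho(x):=(1+x^TT^{-1}x)^{1/2},
\]
so that $\rho\ge1$ and $\rho$ is comparable to $1+|x|$. This section proves the following lemma.

\begin{lemma}\label{lem-sub}
For every $2<\theta<n$ and $\Lambda>0$, there is a smooth positive function $\psi=O(|x|^{2-\theta})$ such that
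\begin{equation}\label{equ-sub}
A-D^2\psi\in\Gamma\quad\text{and}\quad G(A-D^2\psi)-G(A)\ge\Lambda\rho^{-\theta}\quad\text{in }\R^n.
\end{equation}
\end{lemma}

We first record the properties of $G$.

\begin{lemma}\label{lem-G}
The set $\Gamma$ is open, $G$ is smooth with $DG>0$ in $\Gamma$, and the following hold.
\begin{enumerate}[(i)]
\item If $P\in\Gamma$ and $P'\ge P$, then $P'\in\Gamma$ and $G(P')\ge G(P)$. Also $G(tI)\to+\infty$ as $t\to+\infty$.
\item For $a\in\R$ and $N\in\Sym$, the set $\{P\in\Gamma\mid G(P)\ge a,\ P\le N\}$ is compact.
\item $\Gamma$ is convex and $G$ is concave.
\end{enumerate}
\end{lemma}

\begin{proof}
The first sentence and (i) follow from the definitions and $DF>0$. For (ii), the conditions $P\in\Gamma$, $G(P)\ge a$ say that $\sum_i\arccot\lambda_i(P)\le\arccot a$. This is a closed condition, and it implies $P\ge aI$.

For (iii), let $\gamma_k(\lambda):=\cot\big(\sum_{i=1}^k\arccot\lambda_i\big)$ on the set $\Omega_k\subset\R^k$ where the sum is less than $\pi$. Then $\Omega_1=\R$ and $\gamma_1(\lambda)=\lambda$. By the addition formula for the cotangent,
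\[
\Omega_{k+1}=\{(\lambda,t)\mid\lambda\in\Omega_k,\ \gamma_k(\lambda)+t>0\},\qquad
\gamma_{k+1}(\lambda,t)=t-\frac{1+t^2}{\gamma_k(\lambda)+t}.
\]
The function $(1+t^2)/y$ is convex in $(t,y)$ and decreasing in $y$ for $y>0$. By induction, $\Omega_k$ is convex and $\gamma_k$ is concave.

Now let $P=(1-s)P_0+sP_1$ with $P_0,P_1\in\Gamma$ and $0\le s\le1$, and use an orthonormal basis in which $P$ is diagonal. By the theorems of Schur and Birkhoff \cite{HJ}, the diagonal of a symmetric matrix is a convex combination of permutations of its eigenvalue vector. So $\lambda(P)$ is a convex combination of permutations of $\lambda(P_0)$, with total weight $1-s$, and of $\lambda(P_1)$, with total weight $s$. Since $\Omega_n$ and $\gamma_n$ are invariant under permutations, (iii) follows.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem-sub}]
We take
\[
\psi:=\frac{\varepsilon R^2}{\theta-2}\Big(1+\frac{\rho}{R}\Big)^{2-\theta},
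\]
choosing first $\varepsilon>0$ small and then $R$ large. Differentiating $\rho^2$ gives
\[
\rho D^2\rho+D\rho\otimes D\rho=T^{-1},\qquad T\cdot(D\rho\otimes D\rho)=1-\rho^{-2}.
\]
By the Cauchy--Schwarz inequality, $D\rho\otimes D\rho\le(1-\rho^{-2})T^{-1}$, so $D^2\rho\ge\rho^{-3}T^{-1}>0$. Put
\[
\tau:=\varepsilon\Big(1+\frac\rho R\Big)^{-\theta}\in(0,\varepsilon),\qquad E:=T^{-1}-\theta\,D\rho\otimes D\rho.
\]
Then
\begin{equation}\label{equ-Hess}
-D^2\psi=\tau\big((R+\rho)D^2\rho-(\theta-1)D\rho\otimes D\rho\big)=\tau\,(R\,D^2\rho+E).
\end{equation}
The matrix $E(x)$ is bounded, independent of $\varepsilon$ and $R$, and $T\cdot E\ge n-\theta=:2\delta>0$. By Taylor's formula at $A$, we can fix $\varepsilon$ so that
\[
A+tE(x)\in\Gamma\quad\text{and}\quad G(A+tE(x))-G(A)\ge\delta t\quad\text{for }0\le t\le\varepsilon,\ x\in\R^n.
\]
Since $D^2\rho>0$, Lemma \ref{lem-G}(i) and \eqref{equ-Hess} show, for every $R>0$, that $A-D^2\psi\in\Gamma$ and
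\[
G(A-D^2\psi)-G(A)\ge\delta\tau=\delta\varepsilon\Big(\frac1\rho+\frac1R\Big)^{-\theta}\rho^{-\theta}.
\]
Fix $R_0\ge1$ with $\delta\varepsilon(R_0/2)^\theta\ge\Lambda$. For all $R\ge R_0$, \eqref{equ-sub} then holds in $\{\rho\ge R_0\}$.

In $\{\rho\le R_0\}$ we have $\tau\ge2^{-\theta}\varepsilon$ and $D^2\rho\ge R_0^{-3}T^{-1}$. By \eqref{equ-Hess}, the least eigenvalue of $A-D^2\psi$ tends to $+\infty$ uniformly on this set as $R\to\infty$, and so does $G(A-D^2\psi)$. Hence \eqref{equ-sub} holds there too once $R$ is large.
\end{proof}

\section{Construction of entire solution}\label{sec-sol}

We now solve \eqref{equ-w}, for the moment with a decay rate slightly worse than the one in \eqref{equ-asym}.

\begin{lemma}\label{lem-sol}
For every $2<\theta<\min\{\beta,n\}$, equation \eqref{equ-w} has a solution $w\in C^2(\R^n)$ with $w=O(|x|^{2-\theta})$. Moreover, $A$ and all values of $A+D^2w$ lie in a compact convex set $K\subset\Gamma$.
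\end{lemma}

We use the classical theory of uniformly elliptic Bellman equations. Part (i) below is \cite[Theorem 17.18]{GT}, applied to a countable dense subfamily. For part (ii) see \cite[Theorem 6.6 and Section 8.1]{CC}.

\begin{theorem}[Evans, Krylov, Caffarelli]\label{thm-EK}
Let $H(X)=\min_{(S,\kappa)}(S\cdot X+\kappa)$, where $(S,\kappa)$ ranges over a compact subset of $\Sym\times\R$ on which $S>0$, and suppose $H(0)=0$.
\begin{enumerate}[(i)]
\item For every ball $B$ and $h\in C^2(\overline B)$, there is $v\in C^2(B)\cap C(\overline B)$ with $H(D^2v)=h$ in $B$ and $v=0$ on $\partial B$.
\item There are $\alpha_0\in(0,1)$ and $C$, depending only on $n$ and $H$, such that every $C^2$ solution of $H(D^2v)=h$ in $B_1$ satisfies
\[
\|v\|_{C^{2,\alpha_0}(B_{1/2})}\le C\big(\|v\|_{L^\infty(B_1)}+\|h\|_{C^1(B_1)}\big).
\]
\end{enumerate}
\end{theorem}

Such an $H$ is concave and nondecreasing, and it obeys the comparison principle. Indeed, if $H(D^2v_1)\ge H(D^2v_2)$ and $S(x)$ realizes the minimum for $D^2v_2(x)$, then $S(x)\cdot D^2(v_1-v_2)\ge0$. By the weak maximum principle \cite[Theorem 3.1]{GT}, the maximum of $v_1-v_2$ over a closed ball is attained on its boundary. In particular, if $H(D^2v_1)\ge H(D^2v_2)$ in $\R^n$ and $v_1-v_2\to0$ at infinity, then $v_1\le v_2$.

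\begin{proof}[Proof of Lemma \ref{lem-sol}]
By \eqref{equ-f} and $m\ge2$, there is $\Lambda>0$ such that for all $x\in\R^n$ and $|e|<1$,
\begin{equation}\label{equ-Lambda}
|f(x)|\le\Lambda\rho(x)^{-\theta},\qquad\frac{f(x+e)+f(x-e)}{2}\ge f(x)-\Lambda|e|^2\rho(x)^{-\theta}.
\end{equation}
Take $\psi$ from Lemma \ref{lem-sub} with $2\Lambda$ in place of $\Lambda$, and set
\[
\mu:=4\max_{\R^n}\psi,\qquad K:=\{P\in\Gamma\mid G(P)\ge G(A)-2\Lambda,\ P\le A+\mu I\}.
\]
By Lemma \ref{lem-G}, $K$ is compact and convex and contains $A$ and $A+\mu I$. Define
\begin{equation}\label{equ-H}
H(X):=\min_{P\in K}\big\{G(P)+DG(P)\cdot(A+X-P)\big\}-G(A),\qquad X\in\Sym.
\end{equation}
A concave function lies below its tangent planes, so
\begin{equation}\label{equ-HG}
H(X)\ge G(A+X)-G(A)\ \text{ if }A+X\in\Gamma,\quad\text{with equality if }A+X\in K.
\end{equation}
In particular $H(0)=0$, and Theorem \ref{thm-EK} applies to $H$.

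\smallskip
\textit{Step 1. The truncated equation.} By \eqref{equ-HG}, \eqref{equ-Lambda} and the concavity of $H$,
\begin{equation}\label{equ-barriers}
H(-D^2\psi)\ge2\Lambda\rho^{-\theta}\ge f+\Lambda\rho^{-\theta},\qquad H(D^2\psi)\le-H(-D^2\psi)\le f.
\end{equation}
Let $w_j$ solve $H(D^2w_j)=f$ in $B_j$ with $w_j=0$ on $\partial B_j$. Comparison gives $|w_j|\le\psi$. By Theorem \ref{thm-EK}(ii), a subsequence converges in $C^2_{loc}(\R^n)$ to a function $w$ with
\[
H(D^2w)=f\quad\text{and}\quad|w|\le\psi\quad\text{in }\R^n.
\]

\smallskip
\textit{Step 2. The Hessian bound.} For $0<|e|<1$, let
\[
t:=|e|^2,\qquad w_e(x):=\frac{w(x+e)+w(x-e)}{2},\qquad v:=(1-t)w_e-t\psi.
\]
By the concavity of $H$, \eqref{equ-Lambda} and \eqref{equ-barriers},
\[
H(D^2v)\ge(1-t)(f-t\Lambda\rho^{-\theta})+t(f+\Lambda\rho^{-\theta})\ge f.
\]
Both $v$ and $w$ tend to $0$ at infinity, so $v\le w$. That is,
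\[
(1-t)(w_e-w)\le t(w+\psi)\le2t\psi.
\]
Dividing by $t$ and letting $e\to0$ along a fixed direction, we obtain
\[
D^2w\le4\psi I\le\mu I\quad\text{in }\R^n.
\]

\smallskip
\textit{Step 3. Removal of the truncation.} Fix $x$ and let $X_s:=(1-s)\mu I+sD^2w(x)$ for $0\le s\le1$. By Step 2, $D^2w(x)\le X_s\le\mu I$. The set $J:=\{s\in[0,1]\mid A+X_s\in K\}$ is closed and contains $0$. If $s\in J$, then by \eqref{equ-HG},
\[
G(A+X_s)-G(A)=H(X_s)\ge H(D^2w(x))=f(x)>-2\Lambda.
\]
Since $\Gamma$ is open and $G$ is continuous, $J$ is also open in $[0,1]$. Hence $1\in J$, which means $A+D^2w(x)\in K$. By \eqref{equ-HG}, $w$ solves \eqref{equ-w}.
\end{proof}

\section{Proof of Theorem \ref{thm-main}}\label{sec-main}

Fix $\theta$ with
\begin{equation}\label{equ-theta}
2<\theta<\min\{\beta,n\}<2\theta,
\end{equation}
and let $w$, $K$ and $H$ be as in Lemma \ref{lem-sol} and its proof. By scaling, any decay of $w$ passes to its derivatives.

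\begin{lemma}\label{lem-scale}
We have $w\in C^{m+1,\alpha}_{loc}(\R^n)$ for all $0<\alpha<1$. There is a constant $C$ such that
\begin{equation}\label{equ-scale}
|D^kw(x)|\le C|x|^{-k}\Big(\sup_{B_{|x|/2}(x)}|w|+|x|^{2-\beta}\Big)\quad\text{for }|x|\ge2,\ 0\le k\le m+1.
\end{equation}
\end{lemma}

\begin{proof}
The function $w$ is a $C^2$ solution of the elliptic equation \eqref{equ-w}, with $G$ smooth and $f\in C^{m-1,\alpha}_{loc}$. Such a solution lies in $C^{m+1,\alpha}_{loc}$ by linear theory \cite[Lemma 17.16]{GT}.

Let $r:=|x|/2$, $\tilde w(y):=r^{-2}w(x+ry)$ and $\tilde f(y):=f(x+ry)$ for $y\in B_1$. By \eqref{equ-f},
\[
\eta:=\|\tilde w\|_{L^\infty(B_1)}+\|\tilde f\|_{C^m(B_1)}\le Cr^{-2}\Big(\sup_{B_r(x)}|w|+r^{2-\beta}\Big).
\]
In particular, $\eta$ is bounded independently of $x$. Since $H(D^2\tilde w)=\tilde f$, Theorem \ref{thm-EK}(ii) gives $\|\tilde w\|_{C^{2,\alpha_0}(B_{1/2})}\le C\eta$. Differentiating \eqref{equ-w}, we get
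\[
DG(A+D^2\tilde w)\cdot D^2(D_l\tilde w)=D_l\tilde f,\qquad l=1,\dots,n.
\]
This equation is uniformly elliptic because $A+D^2\tilde w\in K$. Suppose $\|\tilde w\|_{C^{k,\alpha_0}}\le C\eta$ on some ball, where $2\le k\le m$. Then the coefficients are bounded in $C^{k-2,\alpha_0}$, and the right-hand side has norm at most $C\eta$ in that space. The interior Schauder estimates \cite[Chapter 6]{GT} give $\|\tilde w\|_{C^{k+1,\alpha_0}}\le C\eta$ on a smaller concentric ball. By induction, $|D^k\tilde w(0)|\le C\eta$ for $0\le k\le m+1$, which gives \eqref{equ-scale}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
The function $u:=\frac12x^TAx+w$ solves \eqref{equ-LMC} and has the stated regularity. Since $w=O(|x|^{2-\theta})$, Lemma \ref{lem-scale} gives $D^2w=O(|x|^{-\theta})$. Taylor's formula for $G$ on $K$ then turns \eqref{equ-w} into
\[
T\cdot D^2w=f+O(|D^2w|^2)=O(\rho^{-\sigma}),\qquad\sigma:=\min\{\beta,2\theta\}.
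\]
By \eqref{equ-theta}, $\sigma=\beta$ if $\beta\le n$, and $\sigma>n$ if $\beta>n$.

In the variable $z=T^{-1/2}x$, the left-hand side is $\Delta_zw$. As $\sigma>2$ and $w\to0$ at infinity, Liouville's theorem shows that $w$ is the Newtonian potential of $\Delta_zw$. Splitting the integral at $|y|=|z|/2$ and $|y|=2|z|$, we find for large $|z|$ that
\[
|w|\le C\int_{\R^n}\frac{|z-y|^{2-n}}{(1+|y|)^{\sigma}}\,\mathrm dy
\le C|z|^{2-n}\int_{|y|<|z|/2}\frac{\mathrm dy}{(1+|y|)^{\sigma}}+C|z|^{2-\sigma}.
\]
The right-hand side is $O(|x|^{2-\beta})$ if $\beta<n$, $O(|x|^{2-n}\ln|x|)$ if $\beta=n$, and $O(|x|^{2-n})$ if $\beta>n$. A second application of \eqref{equ-scale} gives \eqref{equ-asym}.

If $\hat u$ is another classical solution satisfying \eqref{equ-asym}, then
\[
\Big(\int_0^1DF\big(sD^2u+(1-s)D^2\hat u\big)\,\mathrm ds\Big)\cdot D^2(u-\hat u)=0.
\]
The coefficient matrix is continuous and positive definite, and $u-\hat u\to0$ at infinity. The maximum principle on large balls gives $u=\hat u$.
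\end{proof}

\section{Proof of Theorem \ref{thm-sharp}}\label{sec-sharp}

\begin{proof}[Proof of Theorem \ref{thm-sharp}]
We may assume $F(A)>\frac{(n-2)\pi}{2}$. Take
\[
g:=F(A)+\delta(1+|x|^2)^{-\beta/2},\qquad0<\delta<\frac{n\pi}{2}-F(A),
\]
which satisfies \eqref{equ-g} for all $m$. If $u$ is a classical entire solution, then $w=u-\frac12x^TAx$ solves \eqref{equ-w}. The concavity of $G$ and the inequality $|\cot'|\ge1$ give
\[
T\cdot D^2w\ge f\ge g-F(A)\ge\delta(1+|x|^2)^{-1}.
\]
Let $\overline w(r)$ be the mean of $w$ over the sphere $|z|=r$, where $z=T^{-1/2}x$. For some $c_0>0$,
\[
\overline w\,'(r)=\frac1{|\partial B_r|}\int_{|z|<r}\Delta_zw\,\mathrm dz\ge\frac{c_0}{r}\quad\text{for }r\ge1.
\]
Hence $\overline w(r)\to+\infty$, and $w$ is unbounded.
\end{proof}

\end{document}
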